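\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{palatino}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hb}{\mathcal{H}^{\beta}_{\infty}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}

\title{On the John--Nirenberg inequality for the Hausdorff content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Chen and Spector: if $\beta\in(0,d]$ and $u$ has bounded $\beta$-dimensional mean oscillation in a cube $Q_0\subset\R^d$, then
\begin{align*}
\Hb\left(\{x\in Q:|u(x)-c_Q|>t\}\right)\leq C\,l(Q)^\beta\exp\left(-ct/\|u\|_{BMO^\beta(Q_0)}\right)
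\end{align*}
for all subcubes $Q$ and all $t>0$. The idea is to apply a stopping time to a cover of a level set instead of to the Choquet averages of $u$. This removes the need for the packing lemma, the capacitary maximal and differentiation theorems, and the sublinearity of the Choquet integral. The argument applies to arbitrary functions and uses the hypothesis at a single height.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of F. John and L. Nirenberg \cite{JN} turns a bound on mean oscillation into exponential decay. If $u$ is integrable on a cube $Q_0\subset\R^d$, and $|u-u_Q|$ has average at most one over every subcube $Q$, then
\begin{align}\label{classical}
|\{x\in Q:|u(x)-u_Q|>t\}|\leq C|Q|\exp(-ct)\qquad\text{for all }t>0.
\end{align}
Here $u_Q$ is the mean of $u$ over $Q$, and subcubes are always finite and parallel to $Q_0$.

Motivated by estimates for critical Sobolev functions on lower dimensional sets \cite{MS}, Y.-W. Chen and D. Spector \cite{CS} found a version of \eqref{classical} in every dimension $\beta\in(0,d]$. In it, Lebesgue measure gives way to the Hausdorff content
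\begin{align*}
\Hb(E)\coloneqq\inf\left\{\sum_i\omega_\beta r_i^\beta:E\subset\bigcup_iB(x_i,r_i)\right\},\qquad\omega_\beta\coloneqq\frac{\pi^{\beta/2}}{\Gamma(\beta/2+1)},
\end{align*}
and the Lebesgue integral of a function $f\geq0$ to the Choquet integral
\begin{align*}
\int_Qf\;d\Hb\coloneqq\int_0^\infty\Hb\left(\{x\in Q:f(x)>t\}\right)dt.
\end{align*}
For a finite or infinite cube $Q_0$ and a function $u:Q_0\to\R$, set
\begin{align*}
\|u\|_{BMO^\beta(Q_0)}\coloneqq\sup_{Q\subset Q_0}\inf_{a\in\R}\frac{1}{l(Q)^\beta}\int_Q|u-a|\;d\Hb,
\end{align*}
where $l(Q)$ is the side length of $Q$. The space $BMO^\beta(Q_0)$ of \cite{CS} consists of the quasicontinuous, Choquet integrable functions for which this number is finite. We use only its finiteness, so the following statement contains the main result of that paper, \cite[Theorem 1.3]{CS}.

\begin{theorem}\label{main}
Let $\beta\in(0,d]$. There are $c,C>0$, depending only on $d$ and $\beta$, with the following property. If $u:Q_0\to\R$ satisfies $\|u\|_{BMO^\beta(Q_0)}<\infty$, then for each subcube $Q\subset Q_0$ there is $c_Q\in\R$ such that
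\begin{align}\label{jn}
\Hb\left(\{x\in Q:|u(x)-c_Q|>t\}\right)\leq C\,l(Q)^\beta\exp\left(-ct/\|u\|_{BMO^\beta(Q_0)}\right)
\end{align}
for all $t>0$.
\end{theorem}

The proof in \cite{CS} selects the maximal dyadic cubes on which a Choquet average of $|u-c_Q|$ is large. Three difficulties then arise. First, Choquet integrals over disjoint cubes do not add, and this is overcome with a packing lemma of Mel'nikov, in the form given by J. Orobitg and J. Verdera \cite{OV}. Second, one must control $u$ off the selected cubes, which is done with a weak-type maximal inequality, a density lemma and a differentiation theorem. Third, the constants attached to different cubes are compared by sublinearity of the integral, which rests on the strong subadditivity of the dyadic content.

This scheme was extended to general gauge functions and to a class of outer capacities by R. Basak, Y.-W. Chen, P. Roychowdhury and D. Spector \cite{BCRS}. Chen and A. Claros \cite{CC} removed quasicontinuity from the underlying Calder\'on--Zygmund decomposition and proved a good-$\lambda$ inequality, again by means of the packing lemma. A weighted form of \eqref{jn} is due to L. Huang, Y. Zhang and C. Zhuo \cite{HZZ}.

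The purpose of this paper is to show that Theorem \ref{main} needs none of these tools. We cover one level set of $|u-c_Q|$ by dyadic cubes $R$ and run the stopping time on the sums of the numbers $l(R)^\beta$. Such sums add over disjoint cubes. Off the selected cubes $u$ is controlled at every point, because those cubes contain the cover. Finally, each selected cube has a point at which $u$ is close to both of the constants to be compared. The Choquet integral enters only through one use of Chebyshev's inequality, which reduces Theorem \ref{main} to the next result. In its statement, $\D(Q)$ is the collection of dyadic subcubes of $Q$, including $Q$ itself, and
\begin{align}\label{constants}
\varepsilon\coloneqq2^{-d-3\beta-3}\omega_\beta,\qquad A\coloneqq d^{\beta/2}\omega_\beta.
\end{align}

\begin{theorem}\label{onelevel}
Let $\beta\in(0,d]$ and $M>0$, let $Q$ be a finite cube, and let $u:Q\to\R$ be any function. Suppose that for each $P\in\D(Q)$ there is $c_P\in\R$ with
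\begin{align}\label{hyp}
\Hb\left(\{x\in P:|u(x)-c_P|>M\}\right)\leq\varepsilon\,l(P)^\beta.
\end{align}
Then for all $t>0$,
\begin{align*}
\Hb\left(\{x\in Q:|u(x)-c_Q|>t\}\right)\leq2A\,l(Q)^\beta\,2^{-t/(2M)}.
\end{align*}
\end{theorem}

Theorem \ref{onelevel} also describes $BMO^\beta(Q_0)$ without any integral. Let $\|u\|_{BMO^{\beta,0}(Q_0)}$ be the infimum of those $M>0$ such that every subcube $P\subset Q_0$ satisfies \eqref{hyp} with some $c_P\in\R$. For $0<p<\infty$ let
\begin{align*}
\|u\|_{BMO^{\beta,p}(Q_0)}\coloneqq\sup_{Q\subset Q_0}\inf_{a\in\R}\left(\frac{1}{l(Q)^\beta}\int_Q|u-a|^p\;d\Hb\right)^{1/p}.
\end{align*}

\begin{corollary}\label{equivalence}
Let $\beta\in(0,d]$ and $0<p<\infty$. Every $u:Q_0\to\R$ satisfies
\begin{align*}
\varepsilon^{1/p}\|u\|_{BMO^{\beta,0}(Q_0)}\leq\|u\|_{BMO^{\beta,p}(Q_0)}\leq\frac{2}{\ln2}\big(2A\,\Gamma(p+1)\big)^{1/p}\|u\|_{BMO^{\beta,0}(Q_0)}.
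\end{align*}
\end{corollary}

In particular one recovers the equivalence of these quantities for different $p$, proved in \cite{CS} for $p\geq1$ and in \cite{HZZ} for $p>0$.

The ingredients of our argument have classical sources. The selection of maximal dyadic cubes and its iteration come from \cite{CZ,JN}. For Lebesgue measure, the sufficiency of a condition like \eqref{hyp} is due to F. John \cite{John} and J.-O. Str\"omberg \cite{Str}. Stopping on a level set and comparing constants at a common point are standard in that setting; see also A. Lerner \cite{Lerner}. Part (2) of Lemma \ref{covering} below is a dyadic form of H. Cartan's lemma \cite{Cartan}, that is, of the weak-type bound for the fractional maximal function of a measure (compare \cite{BZ}). Passing to ancestors which carry much of a given family is also a feature of the lemma in \cite{OV}. What we add is the observation that this selection, applied to a cover of a level set, replaces the entire capacitary Calder\'on--Zygmund theory in the proof of \eqref{jn}. No result from these works is used in the proof.

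Section \ref{preliminaries} contains three elementary facts about covers, and Section \ref{coveringsection} the stopping time. In Section \ref{mainsection} we prove Theorem \ref{onelevel} and deduce Theorem \ref{main} and Corollary \ref{equivalence}.

\section{Preliminaries}\label{preliminaries}

We choose coordinate axes parallel to $Q_0$ and take cubes to be half-open (for other conventions see Remark \ref{conventions}). The cubes of $\D(Q)$ arise from $Q$ by repeated bisection of the sides. Any two of them are nested or disjoint, and each has finitely many ancestors. For a family $\F\subset\D(Q)$, possibly empty and not necessarily disjoint, and for $P\in\D(Q)$, we write
\begin{align*}
s(\F)\coloneqq\sum_{R\in\F}l(R)^\beta,\qquad\F|_P\coloneqq\{R\in\F:R\subset P\}.
\end{align*}

It is immediate from the definition that $\Hb$ is monotone and countably subadditive. Beyond this we need only the following standard facts.

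\begin{lemma}\label{facts}
Let $\beta\in(0,d]$ and let $Q$ be a finite cube.
\begin{enumerate}
\item $\Hb(Q)\leq A\,l(Q)^\beta$.
\item If $E\subset Q$ and $\Hb(E)\leq\varepsilon\,l(Q)^\beta$, then $E$ is covered by a family $\F\subset\D(Q)$ with $s(\F)\leq2^{-\beta-2}l(Q)^\beta$.
\item If $\F\subset\D(Q)$ and $s(\F)<l(Q)^\beta$, then $\F$ does not cover $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cube $Q$ lies in a ball of radius $\sqrt d\,l(Q)$.

(2) Cover $E$ by balls $B(x_i,r_i)$ with $\sum_i\omega_\beta r_i^\beta\leq2\varepsilon\,l(Q)^\beta$. For each $i$, take the first generation of $\D(Q)$ whose side length is at most $4r_i$. Either this generation is $\{Q\}$ or its side length exceeds $2r_i$, so at most $2^d$ of its cubes meet $B(x_i,r_i)$. The family $\F$ of all cubes obtained in this way covers $E$, and by \eqref{constants}
\begin{align*}
s(\F)\leq2^d4^\beta\sum_ir_i^\beta\leq2^{-\beta-2}l(Q)^\beta.
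\end{align*}

(3) Since $\beta\leq d$, we have $\sum_{R\in\F}|R|/|Q|\leq\sum_{R\in\F}\big(l(R)/l(Q)\big)^\beta<1$.
\end{proof}

\section{A Capacitary Covering Lemma}\label{coveringsection}

In this section we enlarge a small family of cubes to a disjoint family which is still small, and in each member of which the original family leaves room to spare.

\begin{lemma}\label{covering}
Let $P$ be a finite cube and let $\F\subset\D(P)$ satisfy $s(\F)\leq2^{-\beta-2}l(P)^\beta$. Then there are pairwise disjoint cubes $P_j\in\D(P)$ such that
\begin{enumerate}
\item every cube of $\F$ is contained in some $P_j$;
\item $\sum_jl(P_j)^\beta\leq\frac12l(P)^\beta$;
\item $s(\F|_{P_j})\leq\frac12l(P_j)^\beta$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $S\in\D(P)$ \emph{heavy} if $s(\F|_S)>2^{-\beta-1}l(S)^\beta$, and let $P_j$ be the maximal heavy cubes. They are pairwise disjoint. Every cube of $\F$ is heavy, which gives (1). By disjointness,
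\begin{align*}
\sum_jl(P_j)^\beta\leq2^{\beta+1}\sum_js(\F|_{P_j})\leq2^{\beta+1}s(\F)\leq\tfrac12l(P)^\beta,
\end{align*}
which is (2). As $P$ is not heavy, each $P_j$ has a parent $\widehat P_j\in\D(P)$, and this parent is not heavy. Hence
\begin{align*}
s(\F|_{P_j})\leq s(\F|_{\widehat P_j})\leq2^{-\beta-1}\big(2\,l(P_j)\big)^\beta=\tfrac12l(P_j)^\beta,
\end{align*}
which is (3).
\end{proof}

\section{Main Result and a Consequence}\label{mainsection}

We begin with Theorem \ref{onelevel}.

\begin{proof}[Proof of Theorem \ref{onelevel}]
For $P\in\D(Q)$ write $E_P(t)\coloneqq\{x\in P:|u(x)-c_P|>t\}$. By \eqref{hyp} and Lemma \ref{facts}(2), the set $E_P(M)$ is covered by a family $\F_P\subset\D(P)$ with $s(\F_P)\leq2^{-\beta-2}l(P)^\beta$. We show by induction on $n\geq0$ that
\begin{align}\label{induction}
\Hb\big(E_P(2nM)\big)\leq2^{-n}A\,l(P)^\beta\qquad\text{for all }P\in\D(Q).
\end{align}
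The case $n=0$ follows from Lemma \ref{facts}(1). Assume \eqref{induction} for some $n$, fix $P$, and let $P_j$ be the cubes which Lemma \ref{covering} associates with $\F_P$.

For each $j$, Lemma \ref{covering}(3) gives
\begin{align*}
s\big(\F_P|_{P_j}\cup\F_{P_j}\big)\leq\big(\tfrac12+2^{-\beta-2}\big)l(P_j)^\beta<l(P_j)^\beta.
\end{align*}
By Lemma \ref{facts}(3), some point $y\in P_j$ lies in no cube of $\F_P|_{P_j}\cup\F_{P_j}$. The remaining cubes of $\F_P$ are contained in cubes $P_i$ with $i\neq j$, so they miss $y$ too. Thus $y$ belongs to neither $E_P(M)$ nor $E_{P_j}(M)$, and
\begin{align}\label{jump}
|c_P-c_{P_j}|\leq|c_P-u(y)|+|u(y)-c_{P_j}|\leq2M.
\end{align}

Now let $x\in E_P(2(n+1)M)$. Then $x\in E_P(M)$, so $x$ lies in some $P_j$, and \eqref{jump} shows that $x\in E_{P_j}(2nM)$. By subadditivity, the induction hypothesis and Lemma \ref{covering}(2),
\begin{align*}
\Hb\big(E_P(2(n+1)M)\big)&\leq\sum_j\Hb\big(E_{P_j}(2nM)\big)\\
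&\leq2^{-n}A\sum_jl(P_j)^\beta\leq2^{-n-1}A\,l(P)^\beta.
\end{align*}
This proves \eqref{induction}. The theorem follows on taking $P=Q$ and $n=\lfloor t/(2M)\rfloor$.
\end{proof}

We can now prove Theorem \ref{main}. As the seminorm appears in a denominator, we take it to be positive; the degenerate case is covered by Remark \ref{zero}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $N\coloneqq\|u\|_{BMO^\beta(Q_0)}$ and $M\coloneqq2N/\varepsilon$. For each subcube $P\subset Q_0$ choose $c_P$ with $\int_P|u-c_P|\;d\Hb\leq2N\,l(P)^\beta$. The content of a level set decreases with its height, so
\begin{align*}
\Hb\left(\{x\in P:|u(x)-c_P|>M\}\right)\leq\frac1M\int_P|u-c_P|\;d\Hb\leq\varepsilon\,l(P)^\beta.
\end{align*}
Theorem \ref{onelevel} now gives \eqref{jn} with $C=2A$ and $c=\frac14\varepsilon\ln2$.
\end{proof}

\begin{remark}\label{zero}
If $\|u\|_{BMO^\beta(Q_0)}=0$, then \eqref{jn} holds with right-hand side zero. Indeed, choose $a_k$ with $\int_Q|u-a_k|\;d\Hb\to0$, so that $\Hb(\{x\in Q:|u(x)-a_k|>\delta\})\to0$ for each $\delta>0$. By parts (2) and (3) of Lemma \ref{facts}, two of these sets with large indices $k,m$ cannot cover $Q$, whence $|a_k-a_m|\leq2\delta$. So $a_k$ has a limit $c_Q$, and for large $k$ the set in \eqref{jn} lies in $\{x\in Q:|u(x)-a_k|>t/2\}$. It therefore has content zero.
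\end{remark}

\begin{remark}\label{conventions}
Theorem \ref{main} remains true, with $2^{-\beta}c$ in place of $c$, if the seminorm and \eqref{jn} refer to closed cubes or to open cubes. Form $\D(Q)$ by giving the midpoint of each bisected interval to its right half. Each generation still partitions $Q$, so the two lemmas and Theorem \ref{onelevel} hold with the same proofs. Every $P\in\D(Q)$ lies in a cube $P^*\subset Q$ of the same type as $Q$ with $l(P^*)\leq2\,l(P)$, where $Q^*=Q$. With $c_P\coloneqq c_{P^*}$, the proof above gives \eqref{hyp} for $M=2^{\beta+1}N/\varepsilon$.
\end{remark}

\subsection{Equivalent seminorms}
It remains to prove Corollary \ref{equivalence}.

\begin{proof}[Proof of Corollary \ref{equivalence}]
If $N>\|u\|_{BMO^{\beta,p}(Q_0)}$, then each subcube $P$ admits $c_P$ with $\int_P|u-c_P|^p\;d\Hb\leq N^pl(P)^\beta$. Chebyshev's inequality gives \eqref{hyp} with $M=\varepsilon^{-1/p}N$, and the first inequality follows. If $M>\|u\|_{BMO^{\beta,0}(Q_0)}$, then Theorem \ref{onelevel} applies in every subcube $Q$ and yields
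\begin{align*}
\int_Q|u-c_Q|^p\;d\Hb&=\int_0^\infty pt^{p-1}\,\Hb\left(\{x\in Q:|u(x)-c_Q|>t\}\right)dt\\
&\leq2A\,\Gamma(p+1)\left(\frac{2M}{\ln2}\right)^pl(Q)^\beta.
\end{align*}
This gives the second inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} T. Bagby and W. P. Ziemer, \emph{Pointwise differentiability and absolute continuity}, Trans. Amer. Math. Soc. \textbf{191} (1974), 129--148.

\bibitem{BCRS} R. Basak, Y.-W. B. Chen, P. Roychowdhury and D. Spector, \emph{The capacitary John--Nirenberg inequality revisited}, arXiv:2501.11412.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On the existence of certain singular integrals}, Acta Math. \textbf{88} (1952), 85--139.

\bibitem{Cartan} H. Cartan, \emph{Sur les syst\`emes de fonctions holomorphes \`a vari\'et\'es lin\'eaires lacunaires et leurs applications}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{45} (1928), 255--346.

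\bibitem{CC} Y.-W. B. Chen and A. Claros, \emph{$\beta$-dimensional sharp maximal function and applications}, arXiv:2407.04456.

\bibitem{CS} Y.-W. Chen and D. Spector, \emph{On functions of bounded $\beta$-dimensional mean oscillation}, arXiv:2207.06979.

\bibitem{HZZ} L. Huang, Y. Zhang and C. Zhuo, \emph{Capacitary Muckenhoupt weight, BMO and BLO spaces with Hausdorff content, factorization theorems and applications}, arXiv:2511.01161.

\bibitem{John} F. John, \emph{Quasi-isometric mappings}, Seminari 1962/63 di Analisi, Algebra, Geometria e Topologia, vol.~2, Ist. Naz. Alta Mat., Cremonese, Rome, 1965, 462--473.

\bibitem{JN} F. John and L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

\bibitem{Lerner} A. K. Lerner, \emph{A pointwise estimate for the local sharp maximal function with applications to singular integrals}, Bull. London Math. Soc. \textbf{42} (2010), 843--856.

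\bibitem{MS} \'A. D. Mart\'inez and D. Spector, \emph{An improvement to the John--Nirenberg inequality for functions in critical Sobolev spaces}, Adv. Nonlinear Anal. \textbf{10} (2021), 877--894.

\bibitem{OV} J. Orobitg and J. Verdera, \emph{Choquet integrals, Hausdorff content and the Hardy--Littlewood maximal operator}, Bull. London Math. Soc. \textbf{30} (1998), 145--150.

\bibitem{Str} J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. \textbf{28} (1979), 511--544.

\end{thebibliography}

\end{document}
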